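\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

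\title[Sharp rates for wide deep neural networks]{Sharp Rates for the Gaussian Approximation of Wide Deep Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 60G15, 68T07}
\keywords{Neural networks, central limit theorem, Wasserstein distance}

\begin{document}

\begin{abstract}
We determine the order of the distance between a deep neural network with Gaussian parameters and its infinite-width limit. Let $n_L$ be the output width and $\eps$ the sum of the inverse hidden widths. On any finite input set, and for any measurable activation of polynomial growth, every Wasserstein distance is at most a constant times $\min\{n_L\eps,\sqrt{n_L\eps}\}$. No non-degeneracy of the limiting covariances is needed, and for the usual activations we prove a matching lower bound. We then show that the constant cannot be uniform in the input set. For ReLU networks of any depth and width $n$ on $[0,1]^d$, $d\ge3$, the Wasserstein distance in $L^2$ is $n^{-3/(2d)+o(1)}$. For activations with $s$ bounded derivatives, the optimal uniform exponent is $\min\{s/d,1/2\}$. We also give an application to Bayesian posteriors.
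\end{abstract}

\maketitle

\section{Introduction}

A neural network with randomly drawn parameters is both the starting point of training and the prior of a Bayesian model. In either role one would like to know its law. For wide networks this law is nearly Gaussian, and this paper is about the size of the error.

\subsection{Random neural networks}
Neal \cite{Neal} observed that a network with one wide hidden layer is close to a Gaussian process, and the same holds at any fixed depth \cite{Lee,Mat}. Trevisan \cite{Tr} proved that, on a finite input set, the Wasserstein distance between the two is of order $1/n$ in the hidden width $n$. His theorem assumes that the activation is Lipschitz and that the limiting covariance matrices of all layers are invertible. Without invertibility it gives the rate $1/\sqrt n$. He asked whether this assumption is necessary, and how the constants depend on the network.

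\subsection{Our contribution}
We remove both assumptions, keeping only polynomial growth of the activation. We also find the exact order of the distance as a function of all the widths, including that of the output. For the usual activations this settles the problem on a fixed input set, up to constants.

One may then hope that the rate $1/n$ holds uniformly in the input set, that is, for the network seen as a random function. We disprove this, already for ReLU, and identify the exponents that hold instead.

\subsection{Related literature}
Basteri and Trevisan \cite{BT} obtained the rate $1/\sqrt n$ in $\W_2$. Favaro, Hanin, Marinucci, Nourdin and Peccati \cite{FHMNP} proved upper and lower bounds of order $1/n$ for one input and one output. After \cite{Tr}, Celli and Peccati \cite{CP} proved the rate $1/n$ in $\W_2$ and in total variation, also for derivatives of the network, and Celli \cite{C2} gave Edgeworth expansions with lower bounds. Both works assume invertible limiting covariances, comparable hidden widths and piecewise smooth activations, and keep the output width fixed. It is noted in \cite{CP}, following \cite{FHMNP}, that their abstract bound needs no invertibility if the Gaussian is given the covariance of the finite network. For non-Gaussian weights, which we do not treat, see \cite{BR,C1,GKR}.

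Functional bounds for shallow networks are proved in \cite{EMS,Kl,CMSV,WAG}. They include the rate $n^{-1/2}$ for polynomial activations, and Klukowski's rate $n^{-3/(4d-2)}$ for ReLU on the unit sphere of $\R^d$. For deep networks, \cite{FHMNP} gives $n^{-1/8}$ for smooth activations, and \cite{BGRS} gives a small dimension-dependent power for Lipschitz ones. Several of these results use norms stronger than our $L^2$ norm. We know of no earlier result identifying the functional exponent for ReLU, even with one hidden layer.

\subsection{A simplified statement of the main results}
Fix $L\ge2$ and an activation $\sigma:\R\to\R$, acting componentwise. The fully connected network with widths $n_1,\dots,n_L$ is defined for $x\in\R^d$ by
\begin{equation}\label{eq:fc}
f^{(1)}(x)=W^{(1)}x+b^{(1)},\qquad f^{(\ell)}(x)=W^{(\ell)}\sigma(f^{(\ell-1)}(x))+b^{(\ell)}\in\R^{n_\ell}.
\end{equation}
All parameters are independent centered Gaussians. The biases have variance $1$, the entries of $W^{(1)}$ have variance $1/d$, and those of $W^{(\ell)}$ have variance $1/n_{\ell-1}$ for $\ell\ge2$. Let $G^{(\ell)}$ be the centered Gaussian field with covariance
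\[
K^{(1)}(x,y)=1+\frac{x\cdot y}{d},\qquad K^{(\ell)}(x,y)=1+\E\big[\sigma(G^{(\ell-1)}(x))\,\sigma(G^{(\ell-1)}(y))\big],
\]
and let $G^{(\ell)}_m$ consist of $m$ independent copies of it. We write $f[\X]$ for the values of $f$ on a finite set $\X$, and
\[
\eps:=\sum_{i=1}^{L-1}\frac1{n_i}.
\]

\begin{theorem}\label{thm:A}
Let $\sigma$ be Borel with polynomial growth, let $\X\subseteq\R^d$ be finite and non-empty, and let $p\ge1$.
\begin{itemize}
\item[a)] For all widths,
\begin{align}
\W_p\big(f^{(L)}[\X],G^{(L)}_{n_L}[\X]\big)&\le C\min\{n_L\eps,\sqrt{n_L\eps}\},\label{eq:A1}\\
\TV\big(f^{(L)}[\X],G^{(L)}_{n_L}[\X]\big)&\le C\min\{n_L\eps,1\}.\label{eq:A2}
\end{align}
\item[b)] If $y\mapsto\sigma(y)^2+\sigma(-y)^2$ is non-decreasing and non-constant on $(0,\infty)$, the reverse inequalities hold, with some $c>0$ in place of $C$, whenever $\eps\le\eps_0$.
\item[c)] If $|\sigma|$ is not almost everywhere constant and $\Lambda\ge1$ is fixed, the conclusion of b) holds for widths with $n_{L-1}\le\Lambda\min_{i<L}n_i$.
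\end{itemize}
The constants $C,c,\eps_0>0$ do not depend on $n_1,\dots,n_L$.
\end{theorem}

For comparison, \cite[Section 4]{Tr} gives $Cn_L^2\gamma_p^{|\X|n_L}\eps$ under invertibility, where $\gamma_1=1$ and $\gamma_p>1$ for $p>1$, and $C\sqrt{n_L}\sum_{i<L}n_i^{-1/2}$ in general. The condition in b) holds for ReLU, leaky ReLU, $\tanh$, the sigmoid, softplus and GELU. For these, the distances tend to zero as the hidden widths grow if and only if $n_L\eps\to0$. The only continuous activations excluded from c) are the constants, for which the output is exactly Gaussian.

To discuss uniformity in $\X$, let $\mu$ be a probability measure on $I=[0,1]^d$. Write $\W_p^\mu$ for the Wasserstein distance between the laws of $f^{(L)}$ and $G^{(L)}_{n_L}$ in $L^2(\mu;\R^{n_L})$. If $\mu$ is uniform on $\X$, this is the left-hand side of \eqref{eq:A1} divided by $\sqrt{|\X|}$. For an integer $s\ge1$, let $\mathcal A(s,M)$ be the set of $\sigma\in C^{s-1}(\R)$ such that $|\sigma(0)|\le M$ and the derivatives of orders $0,\dots,s-1$ are $M$-Lipschitz.

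\begin{theorem}\label{thm:B}
Let $p\ge1$.
\begin{itemize}
\item[a)] If $0<\theta\le s/d$ and $\theta<1/2$, then for every $\sigma\in\mathcal A(s,M)$, every $\mu$ and all widths,
\begin{equation}\label{eq:B}
\W_p^\mu\le C\sqrt{n_L}\sum_{i=1}^{L-1}n_i^{-\theta},\qquad C=C(p,d,s,M,L,\theta).
\end{equation}
\item[b)] No such bound holds with $\theta>\min\{s/d,1/2\}$, even for $L=2$ and $M=1$.
\item[c)] Let $\sigma$ be ReLU and $\mu$ Lebesgue measure. If $0<\theta<\min\{\frac3{2d},\frac12\}$ and $\theta'>\frac3{2d}$, then for $n_1$ large enough and any $n_2,\dots,n_L$,
\[
c\sqrt{n_L}\,n_1^{-\theta'}\le\W_p^\mu\le C\sqrt{n_L}\sum_{i=1}^{L-1}n_i^{-\theta}.
\]
In particular, for $d\ge3$ and hidden widths equal to $n$, we have $\W_p^\mu=\sqrt{n_L}\,n^{-3/(2d)+o(1)}$ at every depth.
\end{itemize}
\end{theorem}

If \eqref{eq:A1} held with constant $C\sqrt{|\X|}$ for all $\X\subseteq I$, finer and finer grids would give the rate $1/n$ in $L^2(I)$. By c), this is false for ReLU when $d\ge2$.

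\subsection{Comments on the proof technique}
As in the works above, we use that the output is Gaussian given the hidden layers, with a random covariance $A$ close to a deterministic $K$. Second order expansions in $A-K$ appear in \cite{Tr,CP,C2}, and moment estimates for $A-K$ in \cite{Ha}. Theorem \ref{thm:A} needs three further ingredients.

First, the range of $A$ lies in that of $K$ with overwhelming probability, in every layer. This makes invertibility unnecessary. Second, we expand the likelihood ratio only where $|A-K|\lesssim n_L^{-1/2}$, and there hypercontractivity gives estimates free of the dimension. Third, complex powers of the norm of the output give the lower bound in all regimes at once.

The upper bounds in Theorem \ref{thm:B} combine the induction of \cite{BT} with an estimate for empirical covariances that needs no lower bound on eigenvalues. The same distance between covariances is studied, under eigenvalue decay, in \cite{GMRM}. The lower bound for ReLU uses a convex test function, so that a sign symmetry reduces a deep network to a shallow one.

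\subsection{Remarks and open questions}
\begin{enumerate}
\item Theorem \ref{thm:A} a) is proved for the general architecture of \cite{Tr}. It also covers derivatives with respect to the inputs (Remark \ref{rem:der}).
\item We do not decide whether \eqref{eq:B} holds at the endpoint $\theta=1/2$ when $s\ge d/2$. For ReLU and $d\in\{1,2\}$, the exponents in Theorem \ref{thm:B} c) do not match.
\item The depth is fixed throughout, and we do not track how the constants depend on it.
\end{enumerate}

\subsection{Structure of the paper}
Section \ref{sec:not} fixes the notation. Section \ref{sec:tech} contains the technical results, which do not refer to networks. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:main} and \ref{sec:unif}. Section \ref{sec:bayes} treats Bayesian posteriors.

\section{Notation and basic facts}\label{sec:not}

The positive constants $c,C$ may change from line to line and never depend on the widths. We write $|\cdot|$ for Euclidean, Frobenius and Hilbert norms, and $\|X\|_q=\E[|X|^q]^{1/q}$. For a finite set $S$, $\Sym^S$ and $\Sym^S_+$ denote the symmetric and the positive semidefinite matrices indexed by $S$.

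\subsection{Random variables}
We write $\N_A$ for a centered Gaussian variable with covariance $A$, and $\N_{m,A}$ for the array of $m$ independent copies of it. If $A$ is random, this describes the conditional law given $A$.

We use the following standard facts (see \cite{Bo}), for $q\ge2$. A centered Gaussian variable $Z$ in a separable Hilbert space satisfies $\|Z\|_q\le C(q)\|Z\|_2$ and $\|Z\|_2\le\sqrt3\|Z\|_1$. If its covariance is $A$ and $g$ is Lipschitz, then
\begin{equation}\label{eq:conc}
\|g(Z)-\E g(Z)\|_q\le C(q)\Lip(g)\|A\|_{op}^{1/2}.
\end{equation}
An element $g$ of the $j$-th Wiener chaos satisfies $\|g\|_q\le(q-1)^{j/2}\|g\|_2$ (hypercontractivity). We also use Rosenthal's inequality: the average of $n$ independent copies of a centered vector $Y$ has $L^q$ norm at most $C(q)\|Y\|_q/\sqrt n$.

\subsection{Wasserstein distance}
The distance $\W_p(X,Y)$ is the infimum of $\|X'-Y'\|_p$ over all couplings $(X',Y')$ of the laws of $X$ and $Y$. It increases with $p$, so we prove upper bounds for $p\ge2$ and lower bounds for $p=1$. The cost $\W_p^p$ is jointly convex in the two laws, and it does not increase when the same independent variable is added to $X$ and $Y$. If a weakly continuous curve of probability measures on a Euclidean space solves $\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0$, then for $p>1$ \cite[Theorem 8.3.1]{AGS}
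\begin{equation}\label{eq:BB}
\W_p(\mu_0,\mu_1)\le\int_0^1\|v_t\|_{L^p(\mu_t)}\,dt .
\end{equation}

For covariance operators $A,K$ we set $\mathsf b(A,K)=\W_2(\N_A,\N_K)$. Replacing an optimal coupling by the jointly Gaussian pair with the same covariance, and taking $m$ copies, gives
\begin{equation}\label{eq:bures}
\W_p(\N_{m,A},\N_{m,K})\le C(p)\sqrt m\,\|\mathsf b(A,K)\|_p
\end{equation}
for deterministic $A$. By convexity the same holds for random $A$.

\subsection{Deep neural networks}\label{sec:nn}
We use the generalized architecture of \cite{Tr}. Fix finite sets $S_0,\dots,S_L$ and, for each $\ell\ge1$, finitely many Borel maps $\sigma^{(\ell)}_a:\R^{S_{\ell-1}}\to\R^{S_\ell}$ of polynomial growth. Let $n_0=1$, fix an input $f^{(0)}_1\in\R^{S_0}$, and define the rows of $f^{(\ell)}\in\R^{n_\ell\times S_\ell}$ by
\[
f^{(\ell)}_i=\frac1{\sqrt{n_{\ell-1}}}\sum_{j=1}^{n_{\ell-1}}\sum_aW^{(\ell)}_{ija}\,\sigma^{(\ell)}_a(f^{(\ell-1)}_j),
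\]
where the $W^{(\ell)}_{ija}$ are independent standard Gaussians. Put $\Phi_\ell=\sum_a\sigma^{(\ell)}_a\otimes\sigma^{(\ell)}_a$. Given the weights of the first $\ell-1$ layers, the rows of $f^{(\ell)}$ are independent centered Gaussians with covariance
\[
A^{(\ell)}=\frac1{n_{\ell-1}}\sum_{j=1}^{n_{\ell-1}}\Phi_\ell(f^{(\ell-1)}_j).
\]
The matrix $A^{(1)}$ is deterministic. The limiting objects are
\[
K^{(1)}=A^{(1)},\qquad G^{(\ell)}=\N_{K^{(\ell)}},\qquad K^{(\ell+1)}=\E\,\Phi_{\ell+1}(G^{(\ell)}).
\]
The network \eqref{eq:fc} evaluated on $\X$ is a special case. For $\ell\ge1$ take $S_\ell=\X$. In the first layer use the coordinates of the inputs divided by $\sqrt d$, and in the others use $z\mapsto(\sigma(z_x))_{x\in\X}$. In every layer add the constant map $(1,\dots,1)$, which produces the bias.

\section{Technical results}\label{sec:tech}

\subsection{Transportation of conditionally Gaussian variables}
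Let $\gamma$ be the standard Gaussian measure on $\R^{m\times r}$. For a symmetric $r\times r$ matrix $B$ with $|B|<1$, let $\rho_B$ be the density of $\N_{m,\Id+B}$ with respect to $\gamma$. Set
\[
H_B(z)=\frac12\sum_{i=1}^m\big(\ip{z_i,Bz_i}-\tr B\big).
\]

\begin{lemma}\label{lem:chaos}
Let $q\ge2$ and $\kappa:=(q-1)\sqrt m\,|B|\le1/2$. Then
\[
\|H_B\|_{L^q(\gamma)}\le\kappa,\qquad\|\rho_B-1-H_B\|_{L^q(\gamma)}\le2\kappa^2 .
\]
\end{lemma}

\begin{proof}
After a rotation, $\Id_m\otimes B$ is diagonal, with entries $\beta_a$ such that $\sum_a\beta_a^2=m|B|^2$. In one dimension, the density of $\N_{1+\beta}$ with respect to $\N_1$ has the Hermite expansion $\sum_{j\ge0}\beta^j\mathrm{He}_{2j}/(2^jj!)$. Its $j$-th term has squared $L^2$ norm $\beta^{2j}\binom{2j}j4^{-j}\le\beta^{2j}$.

Multiplying these expansions gives $\rho_B=\sum_jg_j$, where $g_j$ lies in the chaos of order $2j$, $g_0=1$, $g_1=H_B$, and
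\[
\|g_j\|_2^2\le\sum_{j_1+\dots+j_{mr}=j}\ \prod_a\beta_a^{2j_a}\le(m|B|^2)^j .
\]
Hypercontractivity gives $\|g_j\|_q\le\kappa^j$, and we sum over $j\ge2$.
\end{proof}

The next inequality is known \cite{Pe,Led}, and a version of it is used in \cite{Tr}. We recall the proof because we need a constant free of the dimension.

\begin{lemma}\label{lem:transport}
If $p\ge2$ and $\rho\in L^p(\gamma)$ is a probability density, then $\W_p(\rho\gamma,\gamma)\le2p\|\rho-1\|_{L^p(\gamma)}$.
\end{lemma}

\begin{proof}
Let $P_t$ be the Ornstein--Uhlenbeck semigroup and $v=\int_0^\infty\nabla P_t(\rho-1)\,dt$. Mehler's formula gives $|\nabla P_tg|^2\le(e^{2t}-1)^{-1}P_t(g^2)$, so $\|v\|_{L^p(\gamma)}\le\frac\pi2\|\rho-1\|_{L^p(\gamma)}$. For every test function $\zeta$ we have $\int v\cdot\nabla\zeta\,d\gamma=\int(\rho-1)\zeta\,d\gamma$.

Hence $\mu_t=(1-t+t\rho)\gamma$ solves the continuity equation with velocity $v/(1-t+t\rho)$. This velocity has $L^p(\mu_t)$ norm at most $(1-t)^{1/p-1}\|v\|_{L^p(\gamma)}$. Now apply \eqref{eq:BB}.
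\end{proof}

\begin{proposition}\label{prop:mix}
Let $K\in\Sym_+^S$, and let $A$ be random in $\Sym^S_+$ with $\ran A\subseteq\ran K$ almost surely. For $p\ge2$ and all $m\ge1$,
\begin{align*}
\W_p(\N_{m,A},\N_{m,K})&\le C\min\big\{\sqrt m\,\|A-K\|_p,\ \sqrt m\,|\E A-K|+m\|A-K\|_{2p}^2\big\},\\
\TV(\N_{m,A},\N_{m,K})&\le C\big(\sqrt m\,|\E A-K|+m\|A-K\|_2^2\big),
\end{align*}
where $C=C(p,K)$ does not depend on $m$.
\end{proposition}

\begin{proof}
Restricting to $\ran K$ and multiplying each row by $K^{-1/2}$, we may assume $K=\Id$ and $A=\Id+B$. Let $Z\sim\gamma$ be independent of $B$. Given $B$, the difference $Z\sqrt{\Id+B}-Z$ has $L^p$ norm at most
\[
C\sqrt m\,|\sqrt{\Id+B}-\Id|\le C\sqrt m\,|B|.
\]
This gives the first term of the minimum.

Let $E=\{(p-1)\sqrt m|B|\le1/2\}$ and $B'=B1_E$. On $E^c$ we have $\sqrt m|B|\le Cm|B|^2$. Therefore the same coupling gives
\[
\W_p(\N_{m,\Id+B},\N_{m,\Id+B'})\le Cm\|B\|_{2p}^2,
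\]
and moreover
\[
\PP(E^c)\le Cm\|B\|_2^2,\qquad\sqrt m|\E B'|\le\sqrt m|\E B|+Cm\|B\|_2^2 .
\]
The density of $\N_{m,\Id+B'}$ is $\rho=\E\rho_{B'}$. Since $H_B$ is linear in $B$, we have $\rho-1=H_{\E B'}+\E[\rho_{B'}-1-H_{B'}]$. By Lemma \ref{lem:chaos} and Minkowski's inequality,
\[
\|\rho-1\|_{L^p(\gamma)}\le C\big(\sqrt m|\E B|+m\|B\|_2^2\big).
\]
Lemma \ref{lem:transport} now gives the second term of the minimum. The total variation distance is at most $\PP(E^c)+\|\rho-1\|_{L^1(\gamma)}$.
\end{proof}

\subsection{Expansion of Gaussian averages}
For a vector-valued Borel function $h$ on $\R^S$ with polynomial growth, write $\M_h(A)=\E h(\N_A)$ for deterministic $A\in\Sym_+^S$.

\begin{lemma}\label{lem:taylor}
For $K\in\Sym^S_+$ there are a linear map $D$ on $\Sym^S$ and constants $C$ and $r\ge2$ such that, for all $A\in\Sym_+^S$,
\[
|\M_h(A)-\M_h(K)-D(A-K)|\le C\big(|A-K|^2+|A-K|^r+1_{\{\ran A\not\subseteq\ran K\}}\big).
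\]
The constants, and a bound on the norm of $D$, depend only on $K$ and on the growth bound for $h$.
\end{lemma}

\begin{proof}
Let $K^{-1/2}$ denote the pseudo-inverse of $\sqrt K$, and let $Z$ be a standard Gaussian on $\ran K$. Define
\[
D(B)=\E\big[h(\sqrt KZ)\,H_{K^{-1/2}BK^{-1/2}}(Z)\big].
\]
Suppose that $\ran A\subseteq\ran K$ and that $|A-K|\le\delta$ for a small $\delta=\delta(K)$. Then Lemma \ref{lem:chaos} with $m=1$, $q=2$ and the Cauchy--Schwarz inequality bound the left-hand side by $C|A-K|^2$. Otherwise, either the indicator equals $1$ or $|A-K|>\delta$. It is then enough to bound the left-hand side by $C(1+|A-K|^r)$, which polynomial growth allows.
\end{proof}

\subsection{A lower bound for scale mixtures}
Let $\chi$ be the norm of a standard Gaussian vector in $\R^m$.

\begin{lemma}\label{lem:low}
Let $a\ge0$ be independent of $\chi$, let $\nu=\E(a-1)^2>0$, and assume $\E|a-1|^3\le\Lambda\nu^{3/2}$. There are $c,\kappa>0$, depending only on $\Lambda$, such that if $\nu\le\kappa^2$ then
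\[
\W_1(\sqrt a\chi,\chi)\ge c\min\{m\nu,\sqrt{m\nu}\},\qquad\TV(\sqrt a\chi,\chi)\ge c\min\{m\nu,1\}.
\]
\end{lemma}

\begin{proof}
Set $t=\min\{\sqrt m,\kappa/\sqrt\nu\}$. Then $t\ge1$ and $t\,\E|a-1|^3\le\Lambda\kappa\nu$. For $j\in\{0,1\}$ and $x=(m+j)/2$, the product formula for the Gamma function gives
\begin{equation}\label{eq:gamma}
\frac{|\E\chi^{j+it}|}{\E\chi^j}=\frac{|\Gamma(x+it/2)|}{\Gamma(x)}=\prod_{k\ge0}\Big(1+\frac{t^2}{4(x+k)^2}\Big)^{-1/2}\ge e^{-3/4},
\end{equation}
because $\sum_k(x+k)^{-2}\le3/x$ and $t^2\le m\le2x$.

Let $z=(1+it)/2$, so that $1/2\le|z|\le t$. For all $a\ge0$,
\[
\big|a^z-1-z(a-1)-\tfrac12z(z-1)(a-1)^2\big|\le C|z|^3|a-1|^3 .
\]
This is Taylor's formula when $|a-1|\le1/2$, and it follows from $|a^z|=\sqrt a$ otherwise. Take expectations, divide by $z$ and keep the imaginary part. The term $\E(a-1)$ is real and disappears, so for $\kappa$ small
\[
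\frac{|\E a^z-1|}{|z|}\ge\frac{t\nu}4-Ct^2\,\E|a-1|^3\ge\frac{t\nu}8 .
\]
The function $y\mapsto y^{2z}$ is $2|z|$-Lipschitz on $[0,\infty)$. By \eqref{eq:gamma} and $\E\chi\ge\sqrt{m/3}$,
\[
\W_1(\sqrt a\chi,\chi)\ge\frac{|\E\chi^{2z}|\,|\E a^z-1|}{2|z|}\ge c\sqrt m\,t\nu,
\]
which is the first claim.

For the second claim, test against the bounded function $y^{it}1_{\{y>0\}}$. If $|a-1|\le1/(2t)$, then $1-\cos(\frac t2\log a)\ge ct^2(a-1)^2$. Hence, for $\kappa$ small,
\[
\operatorname{Re}\big(1-\E[a^{it/2}1_{\{a>0\}}]\big)\ge ct^2\big(\nu-2t\,\E|a-1|^3\big)\ge ct^2\nu/2 .
\]
We conclude by \eqref{eq:gamma} with $j=0$.
\end{proof}

\subsection{Empirical covariances in Hilbert spaces}
We say that a random element $\varphi$ of a separable Hilbert space satisfies $(H_\beta)$ if there are linear subspaces $U_\delta$ and constants $C_0$, $C_q$ such that
\[
\dim U_\delta\le C_0\delta^{-\beta},\qquad\|\dist(\varphi,U_\delta)\|_q\le C_q\delta\qquad\text{for all }\delta>0,\ q\ge2 .
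\]
If $\varphi$ has all moments, only $\delta\le1$ matters, since $U_\delta=\{0\}$ works for $\delta>1$. The condition becomes weaker as $\beta$ increases.

\begin{proposition}\label{prop:emp}
Let $\varphi$ satisfy $(H_\beta)$ with $\beta>2$, and let $\varphi_1,\dots,\varphi_n$ be independent copies of it. Set $\Sigma=\E[\varphi\otimes\varphi]$ and $\hat\Sigma=\frac1n\sum_j\varphi_j\otimes\varphi_j$. Then
\[
\E\,\mathsf b(\hat\Sigma,\Sigma)^2\le Cn^{-2/\beta},
\]
where $C$ depends only on $\beta$ and on the constants in $(H_\beta)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $K$ be a diagonal matrix with entries $\lambda_1\ge\dots\ge\lambda_r>0$, and let $A$ be positive semidefinite. We claim that
\begin{equation}\label{eq:local}
\mathsf b(A,K)^2\le4\sum_{i,j}\frac{(A-K)_{ij}^2}{\max\{\lambda_i,\lambda_j\}} .
\end{equation}
Write $A-K=B+B^\top$ with $B$ lower triangular, and let $K_t=K+t(A-K)\ge(1-t)K$. The laws of $\N_{K_t}$ solve the continuity equation with velocity $x\mapsto BK_t^{-1}x$. The squared $L^2$ norm of this velocity is
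\[
\tr(BK_t^{-1}B^\top)\le(1-t)^{-1}\sum_{j\le i}B_{ij}^2/\lambda_j,
\]
so \eqref{eq:local} follows from \eqref{eq:BB}.

\emph{Step 2.} Let $\Pi_t$ be the spectral projection of $\Sigma$ on $[0,t)$. We claim that
\begin{equation}\label{eq:tail}
\|\Pi_t\varphi\|_4\le C\tau,\qquad\tau:=t^{1/(\beta+2)},\qquad t>0 .
\end{equation}
Let $P$ be the orthogonal projection onto $\Pi_tU_\delta$. Then
\[
|\Pi_t\varphi|\le|P\Pi_t\varphi|+\dist(\varphi,U_\delta),\qquad\E|P\Pi_t\varphi|^2=\tr(P\Pi_t\Sigma\Pi_t)\le t\dim U_\delta .
\]
Choose $\eta\in(0,1)$ with $\beta(1-\eta)>2$, and then $q>4/\eta$. For $y\ge1$ take $\delta=\tau y^{1-\eta}$. Markov's inequality gives
\[
\PP(|\Pi_t\varphi|>\tau y)\le4C_0\,y^{-2-\beta(1-\eta)}+(2C_q)^qy^{-\eta q}.
\]
Both powers of $y$ are smaller than $-4$, which proves \eqref{eq:tail}.

\emph{Step 3.} Let $t_0=n^{-(\beta+2)/\beta}$, and let $Q=\Id-\Pi_{t_0}$, a projection of finite rank. Coupling a Gaussian variable with its image under $Q$, we see that $\E\,\mathsf b(\hat\Sigma,Q\hat\Sigma Q)^2$ and $\mathsf b(\Sigma,Q\Sigma Q)^2$ are both at most $\E|\Pi_{t_0}\varphi|^2\le Cn^{-2/\beta}$.

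Let $(e_i)$ be an orthonormal eigenbasis of $\Sigma$ on the range of $Q$, with eigenvalues $\lambda_i\ge t_0$. By \eqref{eq:local} and the identity $1/\lambda=\int_\lambda^\infty t^{-2}dt$,
\[
\E\,\mathsf b(Q\hat\Sigma Q,Q\Sigma Q)^2\le\frac4n\sum_{i,j}\frac{\E[\ip{\varphi,e_i}^2\ip{\varphi,e_j}^2]}{\max\{\lambda_i,\lambda_j\}}\le\frac4n\int_{t_0}^\infty\E|\Pi_t\varphi|^4\,\frac{dt}{t^2}.
\]
By \eqref{eq:tail} and $\beta>2$, this is at most $Cn^{-1}t_0^{(2-\beta)/(\beta+2)}=Cn^{-2/\beta}$. The triangle inequality completes the proof.
\end{proof}

\section{Main result}\label{sec:main}

We work with the generalized architecture of Section \ref{sec:nn}. Let $D_{\ell+1}$ be the linear map given by Lemma \ref{lem:taylor} for $h=\Phi_{\ell+1}$ and $K=K^{(\ell)}$. Set
\[
\Delta_\ell=A^{(\ell)}-K^{(\ell)},\qquad\pi_\ell=\PP\big(\ran A^{(\ell)}\not\subseteq\ran K^{(\ell)}\big).
\]
We use without comment that $\eps\le L$.

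\subsection{The conditional covariances}
Define $\xi_\ell=A^{(\ell+1)}-\M_{\Phi_{\ell+1}}(A^{(\ell)})$, and define $R_\ell$ by
\begin{equation}\label{eq:rec}
\Delta_{\ell+1}=D_{\ell+1}\Delta_\ell+\xi_\ell+R_\ell .
\end{equation}
Given the weights of the first $\ell-1$ layers, $\xi_\ell$ is an average of $n_\ell$ independent, identically distributed, centered matrices.

\begin{proposition}\label{prop:cov}
For every $q\ge2$ and $\ell\le L$,
\[
\|\Delta_\ell\|_q\le C\sqrt\eps,\qquad|\E\Delta_\ell|\le C\eps,\qquad\pi_\ell\le C\eps^q .
\]
Moreover $\|R_\ell\|_q\le C\eps$ for $\ell<L$.
\end{proposition}

\begin{proof}
We have $\Delta_1=0$ and $\pi_1=0$. Assume the three bounds at level $\ell<L$, for all $q$. Then all moments of $A^{(\ell)}$ are bounded, so Rosenthal's inequality, applied conditionally, gives $\|\xi_\ell\|_q\le C/\sqrt{n_\ell}$. The term $R_\ell$ is the remainder in Lemma \ref{lem:taylor} at $A=A^{(\ell)}$, so
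\[
\|R_\ell\|_q\le C(\eps+\pi_\ell^{1/q})\le C\eps .
\]
Since $\E\xi_\ell=0$, the first two bounds at level $\ell+1$ follow from \eqref{eq:rec}.

For the third, let $v\in\ker K^{(\ell+1)}$. The non-negative variable $\ip{v,\Phi_{\ell+1}(G^{(\ell)})v}$ has mean zero, so it vanishes almost surely. Taking $v$ in a basis of the kernel, we get
\begin{equation}\label{eq:range}
\ran\Phi_{\ell+1}(z)\subseteq\ran K^{(\ell+1)}\quad\text{for Lebesgue-almost every }z\in\ran K^{(\ell)}.
\end{equation}
Let $\delta>0$ be smaller than every positive eigenvalue of $K^{(\ell)}$. On the event where $\ran A^{(\ell)}\subseteq\ran K^{(\ell)}$ and $|\Delta_\ell|\le\delta$, the two ranges coincide. The rows of $f^{(\ell)}$ then have a conditional density on $\ran K^{(\ell)}$, and \eqref{eq:range} gives $\ran A^{(\ell+1)}\subseteq\ran K^{(\ell+1)}$ almost surely. Hence
\[
\pi_{\ell+1}\le\pi_\ell+\delta^{-2q}\|\Delta_\ell\|_{2q}^{2q}\le C\eps^q.\qedhere
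\]
\end{proof}

\subsection{Upper and lower bounds}
For $u\in\R^{S_L}$ and $1\le\ell<L$, define
\[
h_\ell(z)=\big\langle u,\big(D_L\cdots D_{\ell+2}\,\Phi_{\ell+1}(z)\big)u\big\rangle,\qquad v_\ell=\Var h_\ell(G^{(\ell)}),
\]
where the product of the maps $D_j$ is empty for $\ell=L-1$. The number $v_\ell$ does not depend on the widths. It measures how much of the fluctuation created in layer $\ell$ reaches the output.

\begin{theorem}\label{thm:main}
Let $m=n_L$ and $p\ge1$. For every generalized network and all widths,
\[
\W_p(f^{(L)},G^{(L)}_m)\le C\min\{m\eps,\sqrt{m\eps}\},\qquad\TV(f^{(L)},G^{(L)}_m)\le C\min\{m\eps,1\}.
\]
Conversely, fix $u$ with $\ip{u,K^{(L)}u}=1$ and fix $\omega>0$. There are $c,\eps_0>0$ such that the reverse inequalities hold, with $c$ in place of $C$, whenever
\begin{equation}\label{eq:active}
\eps\le\eps_0\quad\text{and}\quad\sum_{\ell=1}^{L-1}\frac{v_\ell}{n_\ell}\ge\omega\eps .
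\end{equation}
\end{theorem}

\begin{proof}
Write $A=A^{(L)}$ and $K=K^{(L)}$, so that $f^{(L)}$ has the law of $\N_{m,A}$. Let $\tilde A=A$ if $\ran A\subseteq\ran K$, and $\tilde A=K$ otherwise. Coupling through the same standard Gaussian array, and using the Cauchy--Schwarz inequality and Proposition \ref{prop:cov}, we get
\[
\W_p(\N_{m,A},\N_{m,\tilde A})\le C\sqrt m\,\pi_L^{1/(2p)}\le C\sqrt m\,\eps,\qquad\TV(\N_{m,A},\N_{m,\tilde A})\le\pi_L\le C\eps .
\]
Also $\|\tilde A-K\|_{2p}\le C\sqrt\eps$ and $|\E\tilde A-K|\le|\E\Delta_L|+\|\Delta_L\|_2\sqrt{\pi_L}\le C\eps$. We apply Proposition \ref{prop:mix} to $\tilde A$. Since $\sqrt m\,\eps\le C\min\{m\eps,\sqrt{m\eps}\}$, the upper bounds follow.

For the lower bounds, let $a=\ip{u,Au}$. Iterating \eqref{eq:rec} gives
\[
a-1=\sum_{\ell=1}^{L-1}\eta_\ell+R,\qquad\eta_\ell=\ip{u,(D_L\cdots D_{\ell+2}\,\xi_\ell)u},\qquad\|R\|_2\le C\eps .
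\]
The $\eta_\ell$ are martingale differences, and
\[
\E\eta_\ell^2=\frac1{n_\ell}\E\big[\M_{h_\ell^2}(A^{(\ell)})-\M_{h_\ell}(A^{(\ell)})^2\big]=\frac{v_\ell+O(\sqrt\eps)}{n_\ell}
\]
by Lemma \ref{lem:taylor} and Proposition \ref{prop:cov}. Therefore
\[
\nu:=\E(a-1)^2=\sum_{\ell=1}^{L-1}\frac{v_\ell}{n_\ell}+O(\eps^{3/2}).
\]
Under \eqref{eq:active} with $\eps_0$ small, we have $\omega\eps/2\le\nu\le C\eps$ and $\E|a-1|^3\le C\eps^{3/2}\le C\nu^{3/2}$. The Lipschitz map $z\mapsto|zu|$ sends $f^{(L)}$ to a variable with the law of $\sqrt a\chi$, and $G^{(L)}_m$ to one with the law of $\chi$. Lemma \ref{lem:low} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part a) is a special case of Theorem \ref{thm:main}. For b) and c) we pass to a marginal and assume that $\X$ is a single point. Then the $K^{(\ell)}\ge1$ are scalars, and $D_{j+1}$ is multiplication by $F'(K^{(j)})$, where $F(t)=\E\sigma(\sqrt tZ)^2$ and $Z$ is a standard Gaussian. Thus
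\[
v_\ell=(K^{(L)})^{-2}\,\Var\big(\sigma(G^{(\ell)})^2\big)\prod_{j=\ell+1}^{L-1}F'(K^{(j)})^2 .
\]
If $|\sigma|$ is not almost everywhere constant, then $v_{L-1}>0$. Under the condition in c) we also have $1/n_{L-1}\ge\eps/(\Lambda L)$, and c) follows.

In case b), let $\psi(y)=\sigma(y)^2+\sigma(-y)^2$. Again $|\sigma|$ is not almost everywhere constant, and
\[
F'(t)=\frac1{4t}\E\big[\big(\psi(\sqrt t|Z|)-\psi(\sqrt t)\big)(Z^2-1)\big]>0 .
\]
So all the $v_\ell$ are positive, and we may take $\omega=\min_\ell v_\ell$.
\end{proof}

\begin{remark}\label{rem:der}
Suppose that $\sigma$ is ReLU, or is $C^1$ with a derivative of polynomial growth. The values of \eqref{eq:fc} together with its first derivatives at finitely many inputs form a generalized network, with activation $(z,z')\mapsto(\sigma(z),\sigma'(z)z')$. This map is discontinuous for ReLU, but Theorem \ref{thm:main} still applies.
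\end{remark}

\section{Bounds uniform in the input set}\label{sec:unif}

We return to the network \eqref{eq:fc}, with $\sigma$ Lipschitz, and regard all fields as random elements of $L^2(\mu)$.

\subsection{Upper bounds}
The induction in the next proof is that of \cite{BT}.

\begin{proposition}\label{prop:deep}
Let $\beta>2$, and assume that $\sigma(G^{(\ell)})$ satisfies $(H_\beta)$ in $L^2(\mu)$ for every $\ell<L$. Then \eqref{eq:B} holds with $\theta=1/\beta$. The constant depends only on $p,d,L,\beta$, $\Lip(\sigma)$ and the constants in $(H_\beta)$.
\end{proposition}

\begin{proof}
Let $e_\ell=n_\ell^{-1/2}\W_p(f^{(\ell)},G^{(\ell)}_{n_\ell})$, so that $e_1=0$. Fix $\ell<L$ and write $n=n_\ell$, $m=n_{\ell+1}$. Couple $f^{(\ell)}$ optimally with a copy $Z=(Z_j)_{j\le n}$ of $G^{(\ell)}_n$, independently of the next layer. Put $g=W^{(\ell+1)}\sigma(Z)+b^{(\ell+1)}$. Given $f^{(\ell)}$ and $Z$, the difference $f^{(\ell+1)}-g$ is Gaussian, and so
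\[
\|f^{(\ell+1)}-g\|_p\le C\sqrt{m/n}\,\Lip(\sigma)\|f^{(\ell)}-Z\|_p\le C\sqrt m\,e_\ell .
\]
Define $\Sigma$ and $\hat\Sigma$ as in Proposition \ref{prop:emp}, with $\varphi_j=\sigma(Z_j)$. Apart from the independent bias, $g$ has the law of $\N_{m,\hat\Sigma}$ and $G^{(\ell+1)}_m$ has the law of $\N_{m,\Sigma}$. By \eqref{eq:bures},
\[
e_{\ell+1}\le Ce_\ell+C\|\mathsf b(\hat\Sigma,\Sigma)\|_p .
\]
We can realize $\N_{\hat\Sigma}$ as $n^{-1/2}\sum_j\xi_j\sigma(Z_j)$ with independent standard Gaussians $\xi_j$. This shows that $\mathsf b(\hat\Sigma,\Sigma)$ is a Lipschitz function of $Z$, with constant $\Lip(\sigma)/\sqrt n$. The covariance of $Z$ has operator norm at most $\E|G^{(\ell)}|^2\le C$. By \eqref{eq:conc} and Proposition \ref{prop:emp}, $\|\mathsf b(\hat\Sigma,\Sigma)\|_p\le Cn^{-1/\beta}+Cn^{-1/2}$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} a)]
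Call a random field $Y$ on $I$ \emph{regular} if for every $x_0\in I$ there is a random polynomial $P_{x_0}$ of degree less than $s$ with the following properties. For every $q$, its coefficients are bounded in $L^q$ uniformly in $x_0$, and
\[
\|Y(x)-P_{x_0}(x)\|_q\le C_q|x-x_0|^s\qquad\text{for all }x\in I.
\]
In particular $\|Y(x)-Y(x_0)\|_q\le C_q'|x-x_0|$. The affine field $G^{(1)}$ is regular.

If $Y$ is regular, so is $\sigma(Y)$. Indeed, expand $\sigma$ around $Y(x_0)$ to order $s-1$, with an error at most $M|Y(x)-Y(x_0)|^s$. Then replace $Y(x)$ by $P_{x_0}(x)$ and discard the monomials in $x-x_0$ of degree at least $s$. By H\"older's inequality, each step costs $O(|x-x_0|^s)$ in every $L^q$.

If $\sigma(G^{(\ell)})$ is regular, so is $G^{(\ell+1)}$. Indeed, we can realize it as $b+J(\sigma(G^{(\ell)}(x)))$, where $b$ is an independent bias and $J$ is a linear isometry from $L^2(\PP)$ into a space of centered Gaussian variables. On that space all $L^q$ norms are comparable, so the polynomials $b+J(P_{x_0})$ work.

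Thus every $\sigma(G^{(\ell)})$ is regular, with constants depending only on $d,s,M,L$. For $\delta\le1$, split $I$ into at most $C\delta^{-d/s}$ cubes of side at most $\delta^{1/s}$. Let $U_\delta$ be the space of piecewise polynomials of degree less than $s$ on this partition. Minkowski's inequality gives $\|\dist(\sigma(G^{(\ell)}),U_\delta)\|_q\le C_q\delta$, whatever $\mu$ is. So $(H_\beta)$ holds for $\beta=1/\theta\ge d/s$, and Proposition \ref{prop:deep} applies.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:B} c)]
Let $1<\alpha<3/2$, and let $H^\alpha$ be the space of restrictions to $I$ of functions in the Sobolev space $H^\alpha(\R^d)$. By a theorem of Bourdaud and Meyer \cite{BM} and Oswald \cite{Os}, $\||u|\|_{H^\alpha(\R^d)}\le C\|u\|_{H^\alpha(\R^d)}$ in this range of $\alpha$. Hence $\|\sigma(u)\|_{H^\alpha}\le C\|u\|_{H^\alpha}$ for ReLU.

The field $G^{(1)}$ lies in $H^\alpha$. If $G^{(\ell)}$ does, then $\sigma(G^{(\ell)})$ has all moments in $H^\alpha$. Its second moment operator is then of trace class on $H^\alpha$, so $G^{(\ell+1)}$ lies in $H^\alpha$ too. Trigonometric approximation provides subspaces $E_N\subseteq L^2(I)$ of dimension at most $N$ with $\dist(u,E_N)\le CN^{-\alpha/d}\|u\|_{H^\alpha}$. Thus, for all $\ell$ and $q$,
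\begin{equation}\label{eq:sob}
\|\dist(G^{(\ell)},E_N)\|_q+\|\dist(\sigma(G^{(\ell)}),E_N)\|_q\le C_qN^{-\alpha/d}.
\end{equation}
So $(H_\beta)$ holds for every $\beta>2d/3$, and Proposition \ref{prop:deep} applies.
\end{proof}

\subsection{Lower bounds}
Unless stated otherwise, $\mu$ is now Lebesgue measure. Write $n=n_1$ and $\varphi(x)=\sigma(w\cdot x+b)$ for a neuron of the first layer. Let $\Sigma=\E[\varphi\otimes\varphi]$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and let $K$ be the covariance operator of $G^{(L)}$.

\begin{lemma}\label{lem:entropy}
Assume that $\sigma$ is ReLU, or that $L=2$ and $\sigma\in\mathcal A(1,1)$. Let $P$ be an orthogonal projection on $L^2(I)$ that annihilates the constants. For $n\ge2$,
\[
\frac{\W_1^\mu}{\sqrt{n_L}}\ge c\,\E|P\varphi|-C\sqrt{n\log n\,\|PKP\|_{op}}-Cn^{-3},
\]
where $c$ and $C$ depend only on $d$ and $L$.
\end{lemma}

\begin{proof}
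Let
\[
h=P\Big(n^{-1/2}\sum_{j=1}^n\xi_j\varphi_j\Big),
\]
where $\varphi_j(x)=\sigma(w_j\cdot x+b_j)$ are the first-layer neurons and the $\xi_j$ are independent standard Gaussians. It is a function of $(d+2)n$ scalar parameters. On the cube $[-n,n]^{(d+2)n}$ this function is $Cn^{3/2}$-Lipschitz for the maximum norm.

Let $\mathcal G$ be the set of its values on the grid of mesh $n^{-5}$ in the cube. Normalize each non-zero element of $\mathcal G$, and add $0$. The resulting set $\mathcal G'$ has $\log|\mathcal G'|\le Cn\log n$. Define
\[
T(u)=\max_{g\in\mathcal G'}\ip{u,g}.
\]
The function $T$ is non-negative, convex, positively homogeneous and $1$-Lipschitz, and $T=T\circ P$. Testing against $n_L^{-1/2}\sum_iT(u_i)$ gives
\[
\W_1^\mu\ge\sqrt{n_L}\,\big(\E T(f^{(L)}_1)-\E T(G^{(L)})\big).
\]
The bound for a maximum of Gaussian variables gives $\E T(G^{(L)})\le C\sqrt{n\log n\,\|PKP\|_{op}}$.

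If the parameters of $h$ lie in the cube, then $h$ is within $Cn^{-3}$ of $\mathcal G$, so $T(h)\ge|h|-Cn^{-3}$. The complementary event has probability at most $Cne^{-n^2/2}$. Given the $\varphi_j$, the variable $h$ is Gaussian, so
\begin{equation}\label{eq:Th}
\E T(h)+Cn^{-3}\ge\E|h|\ge\frac1{\sqrt3}\,\E\Big(\frac1n\sum_j|P\varphi_j|^2\Big)^{1/2}\ge\frac{\E|P\varphi|}{\sqrt3}.
\end{equation}
For $L=2$, $Pf^{(2)}_1$ has the law of $h$, and the proof is complete.

Now let $\sigma$ be ReLU and $L\ge3$. We claim that $\E T(f^{(L)}_1)$ does not increase if $\sigma(f^{(\ell-1)})$ is replaced by $f^{(\ell-1)}/2$ in \eqref{eq:fc}, successively for $\ell=L,L-1,\dots,3$. At step $\ell$, the output is an affine function of $W^{(\ell)}\sigma(f^{(\ell-1)})$. Changing the signs of $W^{(\ell)}$, $W^{(\ell-1)}$ and $b^{(\ell-1)}$ preserves the law of the parameters and turns this term into $-W^{(\ell)}\sigma(-f^{(\ell-1)})$. The average of the two terms is $W^{(\ell)}f^{(\ell-1)}/2$, so the claim follows from the convexity of $T$.

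After these replacements, the output is the first row of $2^{2-L}W^{(L)}\cdots W^{(2)}\sigma(f^{(1)})$, plus a constant function. Its image under $P$ has the law of $2^{2-L}\kappa h$, where $\kappa$ is independent of $h$ and is the norm of the first row of $W^{(L)}\cdots W^{(3)}$. In law, $\kappa$ is a product of $L-2$ independent variables, each the norm of a standard Gaussian vector divided by the square root of its dimension. Hence $\E\kappa\ge3^{-(L-2)/2}$, and \eqref{eq:Th} concludes the proof.
\end{proof}

To bound $\E|P\varphi|$ from below we need lower bounds on the $\lambda_j$. Fix a non-zero $\psi\in C_c^\infty((0,1)^d)$. For an integer $Q\ge1$, let $Y_Q$ be the span of the $Q^d$ functions $\psi(Qx-z)$, $z\in\{0,\dots,Q-1\}^d$. These have disjoint supports, so every $u\in Y_Q$ satisfies $|\nabla u|\le CQ|u|$ and $|\Delta u|\le CQ^2|u|$ in $L^2$. By Plancherel's identity and Markov's inequality, the first of these gives
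\begin{equation}\label{eq:band}
\int_{|\zeta|\le CQ}|\hat u(\zeta)|^2\,d\zeta\ge c|u|^2,\qquad u\in Y_Q,
\end{equation}
where $\hat u(\zeta)=\int u(x)e^{i\zeta\cdot x}dx$. We also use Ky Fan's inequality: if $\Id-P$ has rank at most $r$, then $\E|P\varphi|^2\ge\sum_{j>r}\lambda_j$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:B} c)]
Let $u\in Y_Q$, and let $\mathcal Ru(\omega,\tau)$ be its integral over the hyperplane $\{\omega\cdot x=\tau\}$, where $|\omega|=1$. Integrating by parts,
\[
\ip{\varphi,\Delta u}=|w|\,\mathcal Ru\big(w/|w|,-b/|w|\big).
\]
The function $\mathcal Ru$ vanishes for $|\tau|>\sqrt d$. On the event $1\le|w|\le2$, the pair $(w/|w|,-b/|w|)$ has a density bounded below on $\{|\tau|\le\sqrt d\}$. By the Fourier slice theorem and \eqref{eq:band},
\[
\E\ip{\varphi,\Delta u}^2\ge c\iint(\mathcal Ru)^2\,d\tau\,d\omega=c'\int|\hat u(\zeta)|^2|\zeta|^{1-d}d\zeta\ge cQ^{1-d}|u|^2\ge cQ^{-d-3}|\Delta u|^2 .
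\]
The space $\Delta Y_Q$ has dimension $Q^d$. The min-max principle therefore gives $\lambda_j\ge cj^{-1-3/d}$ for all $j$.

Fix $0<\eta\le1/2$, and set $N=\lceil n^{1+\eta}\rceil$ and $\alpha=3/2-\eta/20$. Let $P$ project onto the orthogonal complement of the span of the constants, of $E_N$, and of the first $N$ eigenvectors of $K$. By \eqref{eq:sob} and Ky Fan's inequality, the eigenvalues of $K$ of index larger than $N/2$ have sum at most $CN^{-2\alpha/d}$. Hence
\[
\|PKP\|_{op}\le CN^{-1-2\alpha/d}.
\]
Moreover $\|P\varphi\|_2^2\ge\sum_{j>2N+1}\lambda_j\ge cN^{-3/d}$, and $\|P\varphi\|_4\le CN^{-\alpha/d}$ by \eqref{eq:sob}. By H\"older's inequality,
\[
\E|P\varphi|\ge\frac{\|P\varphi\|_2^3}{\|P\varphi\|_4^2}\ge cN^{-(3/2+\eta/10)/d}.
\]
In Lemma \ref{lem:entropy}, the ratio of the second term to the first is at most $CN^{3\eta/20}\sqrt{n^{-\eta}\log n}$, which tends to zero. The third term is also negligible. So for large $n$,
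\[
\W_1^\mu\ge c\sqrt{n_L}\,n^{-(1+\eta)(3/2+\eta/10)/d},
\]
and $\eta$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} b)]
Take $L=2$ and $n_2=1$. Suppose first that $s/d\le1/2$. Let $\sigma(y)=Q^{-s}\cos(Qy)$, which belongs to $\mathcal A(s,1)$. For $u\in Y_Q$ we have $\ip{\varphi,u}=Q^{-s}\operatorname{Re}(e^{iQb}\hat u(Qw))$. Averaging first over $b$, and then over $w$ with \eqref{eq:band},
\[
\E\ip{\varphi,u}^2\ge\tfrac14Q^{-2s}\,\E|\hat u(Qw)|^2\ge cQ^{-2s-d}|u|^2 .
\]
So $\lambda_{Q^d}\ge cQ^{-2s-d}$.

Let $Q$ be large, and let $P$ project onto the orthogonal complement of the constants and of the first $\lfloor Q^d/4\rfloor$ eigenvectors of $\Sigma$. Then $\E|P\varphi|^2\ge cQ^{-2s}$. Since $|\varphi|\le Q^{-s}$, we get $\E|P\varphi|\ge cQ^{-s}$ and $\|PKP\|_{op}\le4Q^{-2s-d}$. Choose $Q=\lceil(C_1n\log n)^{1/d}\rceil$ with $C_1$ large. For large $n$, Lemma \ref{lem:entropy} gives $\W_1^\mu\ge c(n\log n)^{-s/d}$, which rules out $\theta>s/d$.

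It remains to rule out $\theta>1/2$ for every $s$. Let $\mu$ be uniform on $\{0,e_1\}$, where $e_1$ is the first basis vector. Fix a smooth $h\in\mathcal A(s,1)$ that is positive on $(0,1)$ and zero elsewhere. For $\eta>0$, set
\[
\sigma(y)=h(y-y_n),\qquad y_n^2=2(1+1/d)(1+\eta)\log n,
\]
and let $Y=\varphi(e_1)-\varphi(0)=\sigma(w_1+b)-\sigma(b)$. The variable $w_1+b$ has variance $1+1/d$, while $b$ has the smaller variance $1$. Gaussian tail estimates therefore show that $\E|Y|$ and $\E Y^2$ are both $n^{-1-\eta+o(1)}$.

The increment $G^{(2)}(e_1)-G^{(2)}(0)$ is Gaussian with variance $\E Y^2$. On the other hand, $\E|f^{(2)}(e_1)-f^{(2)}(0)|\le\sqrt n\,\E|Y|$ by the triangle inequality. Testing against the $2$-Lipschitz function $u\mapsto|u(e_1)-u(0)|$ gives
\[
2\W_1^\mu\ge\sqrt{2/\pi}\,\|Y\|_2-\sqrt n\,\E|Y|=n^{-(1+\eta)/2+o(1)}.
\]
Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

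\section{Application to exact Bayesian posterior bounds}\label{sec:bayes}

Consider a generalized network evaluated on finitely many training and test inputs, with $n_L$ fixed. Let the likelihood be a function $g\ge0$ of the output. The posterior associated with a prior $X$ is the law of $X$ reweighted by $g/\E g(X)$.

The rate $1/n$ between posteriors is proved in \cite{Tr} in $\W_1$ for bounded Lipschitz $g$, and in \cite{CP} in total variation for bounded continuous $g$. Both results assume invertible covariances. Neither that assumption nor any regularity of $g$ is needed.

\begin{corollary}
Let $g\ge0$ be Borel with polynomial growth, and assume $\E g(G^{(L)}_{n_L})>0$. For $\eps$ small enough, the posteriors associated with $f^{(L)}$ and $G^{(L)}_{n_L}$ are well defined, and their distance is at most $C\eps$, both in $\W_1$ and in total variation.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:taylor} to the covariances $\Id_{n_L}\otimes A^{(L)}$ and $\Id_{n_L}\otimes K^{(L)}$, take expectations, and use Proposition \ref{prop:cov}. This gives
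\[
|\E h(f^{(L)})-\E h(G^{(L)}_{n_L})|\le C\eps
\]
uniformly over all Borel $h$ with a given polynomial growth bound. With $h=g$, the two normalizing constants differ by $O(\eps)$, so both are bounded below for small $\eps$. Now take $h=\zeta g$, where $\zeta$ is either an indicator or a $1$-Lipschitz function vanishing at $0$. The two posterior means of $\zeta$ differ by at most $C\eps$, uniformly in $\zeta$. This gives the total variation bound and, by Kantorovich duality, the $\W_1$ bound.
\end{proof}

\end{document}
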